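\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{\bfseries\sffamily A Short Proof of the Equilibrium Theorem for\\ All-Pay Contests with Restricted Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an all-pay contest that admits only the ablest registered players. Sun, Sun, Yan and Jin proved that a symmetric and strictly increasing equilibrium exists exactly when a player's \emph{inflated ability} is non-decreasing in her true ability, and that the equilibrium is then unique and explicit. We give a short, self-contained proof for every ranking-based prize structure. It rests on a counting observation: if a player is too weak to be admitted but imitates an ability that would not finish last, then at least two players lie between her true and imitated abilities. This replaces the posterior density, the case-by-case rank probabilities and the three auxiliary lemmas of the original proof. Strategies need not be differentiable. We also give a brief proof that two admitted players and a single prize maximize the expected highest effort.
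\end{abstract}

\section{Introduction}

Many contests are open only to a shortlist. A funder invites full proposals from its strongest applicants, and a tournament reserves its final for the best-ranked entrants. Admission is informative, and what it reveals depends on who is admitted. A strong player expected to get in and learns little, while a weak player learns that the field was weak. Admitted players therefore hold different beliefs about the same opponents.

\citet{SSYJ} showed that one function, the inflated ability, nevertheless determines whether a symmetric and strictly increasing equilibrium exists and what it is. Their proof derives the joint posterior density of the opponents' abilities and integrates it, in four cases, to obtain the probability of each rank. It then rules out upward deviations with three auxiliary lemmas on iterated integrals and their mixed partial derivatives. We show that these computations can be avoided.

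\medskip
\noindent\textbf{Model and Results.}
Among $n_1$ players with i.i.d.\ private abilities, the $n_2$ ablest are admitted and compete for ranked prizes. We reprove Theorem~1 of \citet{SSYJ} in full: existence, necessity of the condition, uniqueness and the formula.

We work under the prior, with all $n_1$ players present, and measure prizes from the last prize. A player's payoff from imitating another ability is then her payoff in an \emph{unrestricted} contest, with her ability inflated, minus a correction. The correction comes from an event in which two players lie above her true ability and below the imitated one. It is therefore nonnegative, zero for downward deviations, and of second order for small upward deviations. These three properties give sufficiency, necessity and uniqueness, respectively. We never compute the correction.

\medskip
\noindent\textbf{Related Literature.}
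The model and Theorem~\ref{thm:eq} are due to \citet{SSYJ}, who also obtain necessity from a downward deviation. The unrestricted contest is that of \citet{MS}. To derive the equilibrium formula, we compare the incentive constraints of two nearby types, as in \citet{Myerson}.

The closest later work is \citet{LLLQY25}, who study the same model, again through the posterior density and a four-case formula for the rank probabilities. They note that the normalizing term of the posterior is the probability of admission, and that rank probabilities on the equilibrium path are prior probabilities conditioned on admission. We apply this conditioning to all deviations at once. The step that we believe to be new is the resulting decomposition and bound in Lemma~\ref{lem:payoff}.

For a single prize, \citet{KM} give a sufficient condition for a monotone equilibrium of an all-pay auction with affiliated signals. \citet{SSYW} study single-item auctions with noisy prescreening. For the all-pay format they give a sufficient condition, which they show is necessary when the screening is perfect. \citet{LLLQY26} let the designer announce the cut-off ability. This makes beliefs independent and yields a different game, in which an equilibrium always exists.

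\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:model} sets out the model, and Section~\ref{sec:beliefs} describes beliefs. Section~\ref{sec:warm} illustrates the idea with two admitted players. Section~\ref{sec:eq} states the main results, and Section~\ref{sec:close} concludes. The Appendix contains complete proofs, which use no result from the papers above.

\section{Model and Preliminaries}\label{sec:model}

There are $n_1$ registered players. Their private abilities are i.i.d.\ on $[0,1]$ with distribution function $F$, whose density $f$ is continuous and positive on $(0,1]$. The $n_2$ ablest are admitted, where $2\le n_2\le n_1$. Each player observes her own ability and the set of admitted players.

Admitted players choose efforts simultaneously, and the $\ell$th highest effort earns $V_\ell$, where $V_1\ge\dots\ge V_{n_2}\ge0$ and $V_1>V_{n_2}$. A player of ability $a$ who exerts effort $e\ge 0$ receives her prize minus $g(e)/a$. Here $g$ is a continuous, strictly increasing map of $[0,\infty)$ onto itself. At ability $0$, zero effort is free and positive effort is infinitely costly, so this type always exerts zero effort. Remark~\ref{rem:conv} compares these conventions with those of \citet{SSYJ}.

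\medskip
\noindent\textbf{Equilibrium.}
A \emph{symmetric and strictly increasing (SSI) equilibrium} is a strictly increasing function $b:[0,1]\to[0,\infty)$ with the following property. For every $a$, the effort $b(a)$ maximizes the posterior expected utility of an admitted player of ability $a$ when her opponents use $b$. Against such a strategy, ties have probability zero.

\medskip
\noindent\textbf{Notation.}
Fix a player. Let $N(x)$ be the number of the other $n_1-1$ \emph{registered} players whose ability exceeds $x$. The symbols $\Pr$ and $\E$ refer to the prior, under which $N(x)$ is binomial with parameters $n_1-1$ and $1-F(x)$. For $1\le\ell\le n_1-1$, the $\ell$th highest of the other abilities has distribution function $F_{(\ell,n_1-1)}(x)=\Pr(N(x)<\ell)$ and density
\begin{equation}\label{eq:density}
F'_{(\ell,n_1-1)}=\ell\binom{n_1-1}{\ell}F^{n_1-1-\ell}(1-F)^{\ell-1}f .
\end{equation}

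\section{Posterior Beliefs}\label{sec:beliefs}

Following \citet{SSYJ}, define
\begin{equation}\label{eq:J}
J(q,n_2):=\binom{n_1-1}{n_2-1}\left[q^{n_1-n_2}(1-q)^{n_2-1}+(n_2-1)\int_0^q t^{n_1-n_2}(1-t)^{n_2-2}\,dt\right],
\end{equation}
and define the \emph{inflated ability} by
\[
v(a\mid n_2):=\frac{a}{J(F(a),n_2)},\qquad a\in(0,1].
\]
We write $v(a)$ when $n_2$ is fixed. The value at $0$ is understood as a limit, so monotonicity on $[0,1]$ means monotonicity on $(0,1]$.

A player of ability $a$ is admitted when $N(a)<n_2$. For our purposes, this is all that she learns.

\begin{proposition}[Conditioning on Admission]\label{prop:belief}
For every $a\in(0,1]$,
\begin{enumerate}
\item[(i)] $J(F(a),n_2)=\Pr(N(a)<n_2)>0$;
\item[(ii)] an admitted player of ability $a$ has, as her posterior law of $N(\cdot)$, the prior law conditioned on $\{N(a)<n_2\}$.
\end{enumerate}
\end{proposition}

In particular, $v$ is continuous and positive on $(0,1]$, and $v(1)=1$.

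\section{Warm Up: One Prize and Two Admitted Players}\label{sec:warm}

This section is only an illustration. Let $n_2=2$ and $(V_1,V_2)=(1,0)$, and suppose that a player of ability $a$ exerts the effort $b(z)$ of ability $z$. She wins when $N(z)=0$. By Proposition~\ref{prop:belief}, her utility multiplied by $a$ is
\[
v(a)\,\Pr\bigl(N(z)=0,\ N(a)\le1\bigr)-g(b(z)).
\]
For $z\le a$, the first event implies the second, so the probability is $F^{n_1-1}(z)$, just as in an unrestricted contest. For $z>a$, it is
\[
F^{n_1-1}(a)+(n_1-1)F^{n_1-2}(a)\bigl(F(z)-F(a)\bigr).
\]
As a function of $q=F(z)$, this is the tangent to the convex curve $q^{n_1-1}$ at $F(a)$. Restricting entry thus lowers the return to an upward deviation, but not to first order. The gap between curve and tangent is the probability that no player lies above $z$ and at least two lie in $(a,z]$. This description of the gap carries over to any number of players and prizes.

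\section{Equilibrium Efforts and Optimal Admitted Number}\label{sec:eq}

For general prizes, put
\[
H(z):=\sum_{\ell=1}^{n_2-1}(V_\ell-V_{\ell+1})F_{(\ell,n_1-1)}(z).
\]
By \eqref{eq:density} and $V_1>V_{n_2}$, the function $H$ is continuous and strictly increasing on $[0,1]$, and continuously differentiable on $(0,1]$.

Given a strictly increasing strategy $b$, write $c:=g\circ b$. Let $U(z,a)$ be $a$ times the expected utility of an admitted player of ability $a$ who exerts $b(z)$ against opponents using $b$.

\begin{lemma}[Payoff from Imitation]\label{lem:payoff}
For $a\in(0,1]$ and $z\in[0,1]$,
\begin{equation}\label{eq:U}
U(z,a)=aV_{n_2}+v(a)\bigl[H(z)-R(z,a)\bigr]-c(z),
\end{equation}
where, with $K:=V_1\binom{n_1-1}{2}$,
\[
R(z,a)=0\quad\text{if }z\le a,\qquad\qquad
0\le R(z,a)\le K\bigl(F(z)-F(a)\bigr)^2\quad\text{if }z>a.
\]
\end{lemma}

Without $R$, equation \eqref{eq:U} would be the payoff in an ordinary contest among $n_1$ players, for a player who values prizes at the rate $v(a)$. The lemma says enough about $R$ for the ordinary analysis to go through.

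\begin{theorem}[Equilibrium Strategy; \citealp{SSYJ}]\label{thm:eq}
Let $2\le n_2\le n_1$.
\begin{enumerate}
\item[(i)] An SSI equilibrium exists if and only if $v(\cdot\mid n_2)$ is non-decreasing.
\item[(ii)] When an SSI equilibrium exists, it is unique and is given by
\begin{equation}\label{eq:b}
b(a)=g^{-1}\left(\int_0^a v(x\mid n_2)\sum_{\ell=1}^{n_2-1}(V_\ell-V_{\ell+1})\,dF_{(\ell,n_1-1)}(x)\right),\qquad a\in[0,1].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Conventions]\label{rem:conv}\normalfont
The original statement leaves two conditions implicit. First, the prizes must not all be equal, since otherwise nobody exerts effort. Second, $g^{-1}$ must be defined in \eqref{eq:b}. This is our only use of the unboundedness of $g$. For bounded $g$, the same proof shows that an SSI equilibrium exists exactly when $v$ is non-decreasing and $\int_0^1v\,dH<\sup g$.

\citet{SSYJ} take $g$ and $b$ to be differentiable. We do not, so necessity and uniqueness hold over a larger class of strategies. The equilibrium is differentiable at every $a>0$ with $g'(b(a))>0$, and also at $0$ if $g'(0)>0$ and $f$ is continuous there. Some such condition is needed for differentiability, because $(g\circ b)'>0$ on $(0,1)$.
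\end{remark}

\subsection{Optimal Admitted Number}

Now let the designer choose $n_2$ and the prizes, subject to the budget $\sum_\ell V_\ell\le1$. Theorem~2 of \citet{SSYJ} states that, among contests with at most two positive prizes, two players and one prize maximize the expected highest effort. \citet{LLLQY25} state this for any number of prizes. The conclusion is theirs, and we include it because it follows quickly from \eqref{eq:b} and Proposition~\ref{prop:belief}.

\begin{theorem}[Two Players and One Prize]\label{thm:opt}
Suppose that $v(\cdot\mid2)$ is non-decreasing, and let $b^*$ be the SSI equilibrium for $n_2=2$ and $(V_1,V_2)=(1,0)$. If $b$ is an SSI equilibrium of any other contest within the budget, then $b(a)<b^*(a)$ for all $a\in(0,1]$. In particular, $b^*$ yields the largest expected highest effort.
\end{theorem}

The proof regards $\ell(V_\ell-V_{\ell+1})$ as the share of the budget spent on the top $\ell$ places. This is a standard change of variables, used for example by \citet{LLLQY26}.

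\section{Closing Remarks}\label{sec:close}

The equilibrium theorem depends on two features of the model. Admission goes by the same ranking that decides the prizes in an increasing equilibrium, and the last admitted place earns nothing beyond the guaranteed prize. One rank therefore separates those who earn more than the guarantee from those who are excluded, and this is why the correction requires two players rather than one. Our argument does not address noisy admission or the two-stage contest of \citet{SSYJ}.

\begin{thebibliography}{9}

\bibitem[Krishna and Morgan(1997)]{KM}
V.~Krishna and J.~Morgan. 1997. An analysis of the war of attrition and the all-pay auction. \emph{Journal of Economic Theory} 72, 343--362.

\bibitem[Liu et~al.(2025)]{LLLQY25}
H.~Liu, N.~Li, W.~Li, Q.~Qi, and C.~Yu. 2025. Optimal contest design with entry restriction. arXiv:2502.09014.

\bibitem[Liu et~al.(2026)]{LLLQY26}
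H.~Liu, N.~Li, W.~Li, Q.~Qi, and C.~Yu. 2026. When everyone can submit: Designing contests with transparent pre-selection. arXiv:2602.11914.

\bibitem[Moldovanu and Sela(2001)]{MS}
B.~Moldovanu and A.~Sela. 2001. The optimal allocation of prizes in contests. \emph{American Economic Review} 91, 542--558.

\bibitem[Myerson(1981)]{Myerson}
R.~B. Myerson. 1981. Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

\bibitem[Sun et~al.(2022)]{SSYJ}
F.~Sun, Y.~Sun, C.~Yan, and L.~Jin. 2022. Restricting entries to all-pay contests. arXiv:2205.08104, revised version. Extended abstract in \emph{Proceedings of EC'24}.

\bibitem[Sun et~al.(2025)]{SSYW}
Y.~Sun, F.~Sun, C.~Yan, and J.~Wu. 2025. The role of prescreening in auctions with predictions. arXiv:2502.12117.

\end{thebibliography}

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Proofs}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:belief}}]
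(i) At $q=F(a)$, the first term of \eqref{eq:J} is $\Pr(N(a)=n_2-1)$. By \eqref{eq:density}, the second is $F_{(n_2-1,n_1-1)}(a)=\Pr(N(a)<n_2-1)$. Their sum is $\Pr(N(a)<n_2)\ge F^{n_1-1}(a)>0$.

(ii) The player observes that $N(a)<n_2$, and also which $n_2-1$ of the other players are the ablest among them. Permuting the other players preserves the prior and leaves $N(\cdot)$ unchanged. Hence this set of players is uniformly distributed and independent of $N(\cdot)$, and conditioning on it has no further effect.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:payoff}}]
An admitted player faces the $n_2-1$ ablest of the others, so $\min\{N(z),n_2-1\}$ opponents exceed the effort $b(z)$. Her prize is therefore $V_{n_2}+\Pi(z)$, where
\[
\Pi(z):=\sum_{\ell=1}^{n_2-1}(V_\ell-V_{\ell+1})\,\ind\{N(z)<\ell\}\in[0,V_1].
\]
This variable is defined whether or not she is admitted, and $\E\,\Pi(z)=H(z)$. Put
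\[
R(z,a):=\E\bigl[\Pi(z)\,\ind\{N(a)\ge n_2\}\bigr]\ge0 .
\]
Proposition~\ref{prop:belief} gives $a\,\E[\Pi(z)\mid N(a)<n_2]=v(a)[H(z)-R(z,a)]$, which proves \eqref{eq:U}.

The variable averaged in $R$ vanishes unless $N(z)\le n_2-2$ and $N(a)\ge n_2$. This requires $z>a$ and two of the other players to have abilities in $(a,z]$. By a union bound over pairs, the probability of that event is at most $\binom{n_1-1}{2}(F(z)-F(a))^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:eq}}]
Formula \eqref{eq:b} says that $c(a)=\int_0^a v\,dH$. We proceed in three steps.

\medskip
\noindent\textit{\underline{Step 1: Every SSI equilibrium satisfies \eqref{eq:b}.}}
Let $b$ be an SSI equilibrium, and let $0<x<y\le1$. By Lemma~\ref{lem:payoff}, the conditions $U(y,x)\le U(x,x)$ and $U(x,y)\le U(y,y)$ give
\begin{equation}\label{eq:sandwich}
v(x)\Bigl[H(y)-H(x)-K\bigl(F(y)-F(x)\bigr)^2\Bigr]\le c(y)-c(x)\le v(y)\bigl[H(y)-H(x)\bigr].
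\end{equation}
Divide by $y-x$ and let either point tend to the other. Since $v$ is continuous and $F$ and $H$ are differentiable, we get $c'=vH'$ on $(0,1]$. Zero effort yields nonnegative utility, so $0\le c(a)\le aV_1$. Hence $c(0+)=c(0)=0$, and $c(a)=\int_0^a v\,dH$.

\medskip
\noindent\textit{\underline{Step 2: If an SSI equilibrium exists, then $v$ is non-decreasing.}}
Suppose instead that $v(x)>v(w)$ for some $0<x<w\le 1$, and let $y$ minimize $v$ on $[x,w]$. Then $y>x$, and $v\ge v(y)$ on $[x,y]$, with strict inequality near $x$. Since $H$ is strictly increasing, Step~1 gives
\[
c(y)-c(x)=\int_x^y v\,dH>v(y)\bigl[H(y)-H(x)\bigr],
\]
which contradicts \eqref{eq:sandwich}.

\medskip
\noindent\textit{\underline{Step 3: If $v$ is non-decreasing, then \eqref{eq:b} is an SSI equilibrium.}}
As $0<v\le v(1)=1$, the function $b$ in \eqref{eq:b} is well defined, continuous and strictly increasing, with $b(0)=0$. An effort above $b(1)$ earns the same prize as $b(1)$ at a higher cost, and every other effort equals $b(z)$ for some $z\in[0,1]$. For $a>0$, Lemma~\ref{lem:payoff} gives
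\[
U(a,a)-U(z,a)=\int_a^z\bigl(v(x)-v(a)\bigr)\,dH(x)+v(a)R(z,a).
\]
Both terms are nonnegative, whichever side of $a$ the point $z$ lies on. Thus $b(a)$ is a best response.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:opt}}]
Fix $x\in(0,1)$ and put $p_k:=\Pr(N(x)=k)$, which is positive for $0\le k\le n_1-1$. By \eqref{eq:density}, $F'_{(\ell,n_1-1)}(x)=\ell p_\ell f(x)/(1-F(x))$. Theorem~\ref{thm:eq} and Proposition~\ref{prop:belief}(i) then give
\[
c'(x)=\frac{xf(x)}{1-F(x)}\sum_{\ell=1}^{n_2-1}\ell(V_\ell-V_{\ell+1})\,\frac{p_\ell}{p_0+\dots+p_{n_2-1}} .
\]
The weights $\ell(V_\ell-V_{\ell+1})$ are nonnegative, not all zero, and sum to $\sum_\ell V_\ell-n_2V_{n_2}\le1$. The ratio $p_\ell/p_{\ell-1}=\frac{n_1-\ell}{\ell}\cdot\frac{1-F(x)}{F(x)}$ decreases in $\ell$, so
\[
\frac{p_\ell}{p_0+\dots+p_{n_2-1}}\le\frac{p_\ell}{p_{\ell-1}+p_\ell}\le\frac{p_1}{p_0+p_1}.
\]
Therefore
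\[
c'(x)\le\frac{xf(x)}{1-F(x)}\cdot\frac{p_1}{p_0+p_1}=(g\circ b^*)'(x).
\]
This inequality is strict. If $n_2\ge3$, a positive term was dropped from each denominator. If $n_2=2$, the only weight is $V_1-V_2<1$. Integrating from $0$ and applying $g^{-1}$ gives $b<b^*$ on $(0,1]$. In every contest the highest effort is that of the ablest registered player, whose ability does not depend on the design, and the last claim follows.
\end{proof}

\end{document}
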